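# Dependent regular sorts: quantifier elimination and the limits of decidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burghardt describes sets of terms by applying a regular set of substitutions to a pattern. His closure and decision results require either independent variables or restricted patterns, and he asks whether both restrictions can be dropped together. We construct classes in which they can, and prove their full first-order theory decidable. The proof is a quantifier elimination theorem that extends both the Comon–Delor theorem on membership constraints and the Kuncak–Rinard theorem on term powers. Two dichotomies show that our hypotheses are sharp, one for the terms being compared and one for the patterns. Disjointness in the new classes is 2EXPTIME-complete.

## 1. Introduction

### Setting

Fix a finite ranked alphabet Σ with a constant $a$ and maximal arity $r\ge2$. Let $T$ be the set of ground terms. Positions are words over $\{1,\dots,r\}$, and $t|_p$ is the subterm of $t$ at $p$. We write $\langle t_1,\dots,t_n\rangle$ for a fixed coding of tuples by constructors.

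The *convolution* of $t_1,\dots,t_n$ is obtained by overlaying the terms. Each position is labelled by the tuple of symbols found there, with padding for missing entries. A relation on $T$ is *regular* if a finite tree automaton accepts exactly its convolutions. These relations are Burghardt's "regular t-sets". We always give them by nondeterministic automata.

We use two standard facts [9]. Regular relations are effectively closed under first-order definitions. They are also, effectively, the relations definable in monadic second-order logic (MSO) on the convolution.

For a term $u$ and a regular relation σ on its variables, the *extended sort* $\sigma u$ is $\{u(\bar t):\bar t\in\sigma\}$. It is *independent* if σ is a product of regular sets.

### Previous results

Burghardt [1, Theorem 75] prunes narrowing by testing extended sorts for disjointness. The test rests on his closure and decision theorems [1, Theorems 31, 34, 51, 54 and §5], which cover two situations.

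* Finite unions of independent sorts, his class 2, are effectively closed under intersection.
* Arbitrary regular σ may be used if all unifiers are *pseudolinear*, meaning that all occurrences of any one variable have the same depth. This is his class 3.

He leaves open "whether a superclass of 2. exists that allows dependent t-sets but is still closed wrt. the required operations, especially intersection".

The strongest related results that I know are these.

* **Comon and Delor [2].** The first-order theory of $T$ with constructors and *unary* regular predicates is decidable. This covers class 2. Inclusion and regularity for class 2 are decidable in exponential time [4, 5].
* **Kuncak and Rinard [3].** Terms over a decidable structure, with constructors and the base relations lifted *leafwise*, have a decidable theory. Their language has no regular predicates.
* **Automatic structures [6, 9].** The theory of all regular relations *without constructors* is decidable. Huschenbett [7] showed that tree-automatic structures of bounded width are word-automatic.
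* **Su et al. [8].** Constructors together with one particular regular relation, non-structural subtyping, have an undecidable first-order theory.

### New results

Let $K\subseteq T$ be regular and closed under subterms; it may be empty. The *K-shape* of a term is obtained by replacing each maximal subterm in $K$ by $\Box$, and each remaining $m$-ary symbol by $\circ_m$. A relation is *K-aligned* if the entries of each of its tuples have the same $K$-shape.

Equality, all unary relations and all relations on $K$ are $K$-aligned. Suppose $K$ is the set of numerals $s^n(0)$. Then Burghardt's motivating dependent relation $x<y$ is regular and $K$-aligned. So are the entrywise and lexicographic orders on equally long lists of numerals.

Let $\mathcal T_K$ be $T$ with its constructors and all $K$-aligned regular relations. Let $\mathcal E_K$ be the class of finite unions of sorts $\sigma u$, where $u$ is arbitrary and σ is a product of $K$-aligned regular relations. It contains class 2.

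Following [7], $K$ is *slim* if the number of nodes on one level of a term of $K$ is bounded. A *comb* is a term in which all arguments of each symbol, except possibly the first, are constants. Numerals and Burghardt's binary numbers are combs, and every set of combs is slim.

**Theorem 1.** Fix $K$ as above.

(a) If $K$ is slim, the first-order theory of $\mathcal T_K$ is decidable.

(b) If $K$ consists of combs, $\mathcal E_K$ is effectively closed under intersection.

(c) If $K$ is slim, the existential theory of $\mathcal T_K$ is in 2EXPTIME, as are disjointness and inclusion for $\mathcal E_K$. If Σ also has two binary symbols, the existential theory and disjointness are 2EXPTIME-complete.

(d) If $K$ is not slim, disjointness for $\mathcal E_K$ is undecidable.

Parts (a) and (b) answer Burghardt's question positively, within his own representation. For every slim $K$, the sets definable in $\mathcal T_K$ form a class that is also closed under complement and projection, with decidable inclusion. Part (a) follows from Theorem 3 below, a quantifier elimination theorem over an arbitrary base structure.

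The second dichotomy restricts the pattern and leaves the relation arbitrary. Let $\bar u=(u_1,\dots,u_n)$ be terms with variable set $X$. Burghardt's *factorization* of $R\subseteq T^n$ is
$$R/\bar u=\{\alpha\in T^X:\alpha\bar u\in R\}.$$
Call a set of tuples *representable* if it is a finite union of sets $\sigma\bar w$, with σ regular and $\bar w$ a tuple of terms. Theorem 51 of [1] says that $R/\bar u$ is representable if $R$ is regular and $\bar u$ is pseudolinear.

An *occurrence* of $x$ is a position $b$ with $u_i|_b=x$ for some $i$. Form a graph on $X\times\{1,\dots,r\}^*$ by joining $(x,p)$ and $(y,q)$ whenever $bp=cq$ for some occurrences $b$ of $x$ and $c$ of $y$. Call $\bar u$ *bounded* if the component of every vertex $(x,\varepsilon)$ is finite.

**Theorem 2.** Boundedness is decidable. For each tuple $\bar u$ the following are equivalent:

1. $\bar u$ is bounded.
2. $R/\bar u$ is representable for every regular $R$.
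3. It is decidable, given a regular $R$, whether $R/\bar u$ is empty.

When these hold, the representation is computable.

Pseudolinear tuples are bounded, since $\mathrm{depth}(x)+|p|$ is constant on components. The converse fails: $(f(x,f(x,y)),\,f(y,z))$ is bounded.

The pair $(x,f(x,a))$ is not bounded. Hence no class with computable intersection and decidable emptiness can effectively contain all sorts $\sigma f(x,y)$ together with the set of instances of $f(x,f(x,a))$. In particular, Burghardt's classes 2 and 3 have no such common extension. A positive answer to his question must therefore restrict the dependent relations.

**Ideas taken from elsewhere.** The elimination follows Mal'cev's method for term algebras [11] and the use of shapes in [3]. Automata labelled by formulas are as in Bès [10]. Counting witnesses up to the number of disequations is used in [5]. The level encoding and the pumping criterion for slimness are Huschenbett's [7]; we include proofs for ranked alphabets. The doubling in §4 is a variant of Savitch's [14].

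## 2. Quantifier elimination

In this section Σ may be any finite ranked alphabet. Let $\mathcal C$ be any structure, with possibly empty domain $C$. Let $P$ be the set of finite Σ-terms in which elements of $C$ may occur as additional *base leaves*. Define
$$\mathrm{sh}(c)=\Box\quad(c\in C),\qquad \mathrm{sh}(f(t_1,\dots,t_m))=\circ_m(\mathrm{sh}\,t_1,\dots,\mathrm{sh}\,t_m).$$
Write $t\sim t'$ if the shapes agree. A tuple is *aligned* if all its entries have the same shape.

An automaton of arity $n\ge1$ over $\mathcal C$ consists of:

* finitely many states, some of them final;
* rules $(f_1,\dots,f_n)(q_1,\dots,q_m)\to q$, where all $f_i\in\Sigma$ have arity $m$;
* a first-order $\mathcal C$-formula $\varphi_q(z_1,\dots,z_n)$ for each state $q$.

It runs bottom-up on aligned $n$-tuples. A tuple $\bar c$ of base leaves may receive state $q$ if $\mathcal C\models\varphi_q(\bar c)$. The relations accepted by such automata are called *basic*. Equality, ∼, membership in $C$ and root-symbol tests are basic.

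Let $\mathcal P(\mathcal C)$ be $P$ with the constructors, all basic relations and the selectors $\pi_i$. Here $\pi_i(t)$ is the $i$-th argument of $t$ if there is one, and $t$ otherwise. For a position $p$, let $\pi_p$ be the corresponding composition of selectors.

**Theorem 3.** $\mathcal P(\mathcal C)$ has quantifier elimination. If the theory of $\mathcal C$ is decidable, the elimination is effective and the theory of $\mathcal P(\mathcal C)$ is decidable.

The decidability theorem of [2] is the case $C=\emptyset$ with unary predicates and equality. That of [3] is the case of automata that test one base relation at every leaf, using states only to record variance.

**Lemma 4.** Basic relations are effectively closed under union, intersection, complement within the aligned tuples, and projection to a nonempty set of coordinates. If $R$ is basic, so is $\{\text{aligned }\bar t: R(t_{i_1},\dots,t_{i_j})\}$. The shapes of the tuples of $R$ form a regular tree language, computable from the theory of $\mathcal C$.

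*Proof.* Union and intersection use disjoint unions and products of automata. Complement uses the subset construction, with leaf formula $\bigwedge_{q\in S}\varphi_q\wedge\bigwedge_{q\notin S}\neg\varphi_q$ for the state $S$. For projection, erase coordinates in the rules and quantify them existentially in the leaf formulas. For the second assertion, read only the selected coordinates. For the third, replace each tuple of $m$-ary symbols by $\circ_m$, and include $\Box\to q$ exactly when $\varphi_q$ is satisfiable. ∎

A *system* on a finite variable set $V$ is a conjunction of equations $x=f(x_1,\dots,x_m)$, basic atoms $R(x_1,\dots,x_n)$ and literals $x\not\sim y$. All arguments are variables.

**Lemma 5.** A system with $N$ literals $x\not\sim y$ is effectively equivalent to a finite disjunction of formulas
$$\exists X_1\cdots X_e\ \Big[\bigwedge_{x\in V}x=w_x\ \wedge\ \bigwedge_{d=1}^e B_d(X_d)\ \wedge\ D(s_1,\dots,s_e)\Big]\tag{1}$$
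with the following properties.

* The $w_x$ are linear terms with pairwise disjoint sets of fresh variables.
* The nonempty *blocks* $X_d$ partition these variables.
* Each $B_d$ is basic, and $s_d$ denotes the common shape of the entries of $X_d$.
* $D$ is a conjunction of $N$ disequations between terms over the shape alphabet.

*Proof.* Call an equivalence ≈ on $V$ *admissible* if:

1. the arguments of each basic atom are equivalent;
2. whenever $x=f(\bar x)$ and $y=g(\bar y)$ are equations with $x\approx y$, the arities agree and $x_i\approx y_i$ for all $i$;
3. the edges $[x]\to[x_i]$ given by the equations $x=f(\bar x)$ form an acyclic graph on the classes.

For any solution, equality of shapes is admissible. Condition 3 holds because height decreases along edges. We take a disjunction over all admissible equivalences; fix one.

A class is *free* if none of its members is the left side of an equation. Number the free classes $1,\dots,e$. Define a shape term for each class by
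$$\theta_d=s_d\ \text{ for free }d,\qquad \theta_{[x]}=\circ_m(\theta_{[x_1]},\dots,\theta_{[x_m]})\ \text{ for an equation }x=f(x_1,\dots,x_m).$$
This is well defined by conditions 2 and 3. In a solution inducing ≈, induction gives $\mathrm{sh}(x)=\theta_{[x]}(\bar s)$, where $s_d$ is the shape of class $d$.

For each $x$, form $w_x$ from $\theta_{[x]}$ as follows. Label each node $\circ_m$ by an $m$-ary symbol of Σ. Replace an occurrence of $s_d$ at position $p$ by a fresh variable $x_p$, and put $x_p$ into $X_d$. Take a disjunction over all labellings.

Every solution inducing ≈ has the form $x=w_x$ for some labelling, with each block aligned. For any assignment of this form, the conjuncts of the system translate exactly as follows.

* An equation becomes $w_x=f(w_{x_1},\dots,w_{x_m})$. Both sides come from the same shape term. So the equation is either false or a conjunction of equalities between variables, each within one block.
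* The arguments of an atom $R(x^1,\dots,x^n)$ come from one shape term θ. Take a disjunction over the assignments of states to the positions of θ that are final at the root and obey the rules at non-variable positions. At each variable position $p$, require that $(x^1_p,\dots,x^n_p)$ can reach its assigned state. This is a basic condition within one block.
* A literal $x\not\sim y$ becomes $\theta_{[x]}(\bar s)\ne\theta_{[y]}(\bar s)$.

Distribute the disjunctions. By Lemma 4, the conditions on $X_d$, together with its alignment, form one basic relation $B_d$. ∎

**Lemma 6.** Let $L$ be a regular set of shapes and $N\ge0$.

(i) A set $L'\subseteq L$ with $|L'|=\min(|L|,N+1)$ is computable. With shared subterms, this takes time polynomial in $N$ and the size of the automaton.

(ii) Suppose $N$ disequations between shape terms have a solution in which the variable $s$ takes a value in $L$. Then they have a solution with $s\in L'$ and all other values unchanged.

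*Proof.* (i) Keep for each state a list of at most $N+1$ distinct terms reaching it. Apply rules to listed terms while some list that is not full can be extended. At the end, if $t$ reaches $q$, then $t$ is listed for $q$ or that list is full. This follows by induction on $t$, since a full list for one argument state yields $N+1$ distinct terms for $q$. Take $L'$ from the lists of the final states.

(ii) We may assume $|L'|=N+1$. Substitute the values of the other variables. The two sides of each disequation are then distinct terms in the single variable $s$. At a minimal position where their labels differ, either two function symbols clash, or $s$ faces another term. So at most one ground value of $s$ makes the sides equal. In total at most $N$ values are excluded. ∎

*Proof of Theorem 3.* It suffices to eliminate the quantifiers of an existential formula with free variables $\bar y$.

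Name all subterms by existential variables. An equation $y=\pi_i(x)$ is a finite case distinction on the root of $x$, expressible by constructor equations and basic atoms. Replace $\neg R(x_1,\dots,x_n)$ by $R^c(\bar x)\vee\bigvee_j x_1\not\sim x_j$, where $R^c$ is the complement within the aligned tuples. We obtain a disjunction of existentially quantified systems. Apply Lemma 5 and consider one disjunct (1).

For a quantified $x\in V$, delete the equation $x=w_x$, since $x$ occurs nowhere else. For a free $y$, replace $y=w_y$ by root tests on $\pi_p(y)$ at the non-variable positions $p$ of $w_y$, and substitute $\pi_p(y)$ for each variable $y_p$. This is correct because the $w_y$ are linear and share no variables.

Call a block *anchored* if it contained some $y_p$ with $y$ free. For such a block, $s_d=\mathrm{sh}(\pi_p y)$. Its remaining variables occur only in $B_d$, and we project them away by Lemma 4.

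An unanchored block affects $D$ only through its shape. Its quantifiers and $B_d$ can therefore be replaced by $\exists s_d\in L_d$, where $L_d$ is the regular set of shapes of $B_d$. By Lemma 6, applied to one block at a time, this quantifier can be replaced by a finite disjunction over $L'_d$.

There remain disequations between shape terms whose variables stand for shapes of selector terms τ. An equation between two such shape terms decomposes into a clash or a conjunction of equations $\mathrm{sh}(\tau)=\theta$. These are quantifier-free, by recursion on θ:

* $\mathrm{sh}(\tau)=\Box$ says $\tau\in C$;
* $\mathrm{sh}(\tau)=\mathrm{sh}(\tau')$ says $\tau\sim\tau'$;
* $\mathrm{sh}(\tau)=\circ_m(\theta_1,\dots,\theta_m)$ says that the root of τ is an $m$-ary symbol of Σ and that $\mathrm{sh}(\pi_i\tau)=\theta_i$ for all $i\le m$.

This completes the elimination. The theory of $\mathcal C$ is used only to compute the $L_d$. When there are no free variables, no block is anchored and the result is a truth value. ∎

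## 3. Slim sorts: Theorem 1(a) and (b)

Suppose the terms of $K$ have at most $k$ nodes per level. Let $\mathcal C_K$ have domain $K$, all regular relations contained in powers of $K$, and the constructor graphs
$$G_f=\{(\bar t,f(\bar t)):f(\bar t)\in K\}.$$
These graphs need not be regular, but they become regular as relations on words.

Encode $t\in K$ by the word whose $i$-th letter is the left-to-right list of symbols at depth $i$. The alphabet is finite. The encoding is injective, because arities determine which nodes are children of which.

**Lemma 7.** Under this encoding, each relation of $\mathcal C_K$ is effectively accepted by a synchronous word automaton. A tree automaton with state set $Q$ for $R\subseteq K^n$ yields at most $(2^n|Q|+1)^{nk}$ states. Hence the theory of $\mathcal C_K$ is decidable.

*Proof.* The word automaton stores the ordered list of the at most $nk$ nodes on the current level of the convolution. For each node it records the components in which the node exists, and a guessed state of $Q$. It starts with one node, present in all components and carrying a final state.

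On reading a letter, it distributes each component's symbols over that component's nodes, and rejects if the numbers disagree. It then chooses a matching rule at each node and forms the list of children. It accepts with the empty list. Its accepting runs correspond to those of the tree automaton.

For $G_f$, check that all words encode terms of $K$ and that the result begins with $f$. Then check that letter $i+1$ of the result is the concatenation of the $i$-th letters of the arguments. This needs a buffer of one letter.

Synchronous word relations are effectively closed under first-order definitions and have decidable emptiness [6]. This proves the last assertion. ∎

*Proof of Theorem 1(a).* We interpret $\mathcal T_K$ in $\mathcal P(\mathcal C_K)$.

Let $\mathrm{ev}:P\to T$ expand each base leaf into the term it is. Let $I$ be the set of elements of $P$ in which no Σ-labelled node has its value in $K$. The set $I$ is basic: run a deterministic automaton for $K$, using leaf formulas to obtain its states at base leaves.

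The map ev is a bijection $I\to T$, whose inverse turns maximal subterms in $K$ into base leaves. For $x\in I$, the shape of $x$ is the $K$-shape of $\mathrm{ev}(x)$.

For any regular $R\subseteq T^n$, the relation
$$\widehat R=\{\text{aligned }\bar x:\mathrm{ev}(\bar x)\in R\}$$
is basic. Keep those rules for $R$ whose symbols have a common arity and no padding. Let $\varphi_q(\bar z)$ say that the convolution of $\bar z$ can reach $q$; this is a relation of $\mathcal C_K$. If $R$ is $K$-aligned, then $\widehat R$ represents $R$ on $I$.

Finally, for $\bar x,z\in I$,
$$\mathrm{ev}(z)=f(\mathrm{ev}\,\bar x)\iff G_f(\bar x,z)\ \vee\ z=f(\bar x).$$
Here $G_f$ is viewed as a basic relation on base leaves. Either disjunct implies the left side. Conversely, the first holds if $\mathrm{ev}(z)\in K$, by closure under subterms, and the second holds otherwise.

Theorem 3 and Lemma 7 now give decidability. ∎

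*Proof of Theorem 1(b).* All positions in combs have the form $1^i$ or $1^ij$. On such positions the map $p\mapsto1p$ is MSO-definable, so each $G_f$ is regular. Thus every formula of $\mathcal C_K$ effectively defines a regular relation.

It follows that $\mathrm{ev}(B)$ is regular for every basic $B$. A tree automaton guesses the positions of the base leaves, checks the leaf formulas below them, and uses the rules of $B$ above them.

Membership of $y$ in the intersection of two sets of $\mathcal E_K$ is a positive existential condition. Its translation, with all variables restricted to $I$, is a disjunction of existentially quantified systems with $N=0$. By Lemma 5 it defines a finite union of sets
$$\{w_y: B_1(X_1),\dots,B_e(X_e)\}.$$
Discard a set if some $B_d$ is empty. Otherwise drop the blocks that do not meet $w_y$, and project each other $B_d$ to a relation $B'_d$ on variables of $w_y$.

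The entries of tuples of $B'_d$ are subterms of elements of $I$, so they lie in $I$. Hence $\mathrm{ev}(B'_d)$ is $K$-aligned as well as regular. The intersection is the union of the sorts $\big(\prod_d\mathrm{ev}(B'_d)\big)w_y$. ∎

## 4. Complexity: Theorem 1(c)

### Upper bound

Membership in $\sigma u$ can be expressed without quantifiers, using selectors, root tests, equalities and the factors of σ. Selectors on $T$ are total and existentially definable. So both non-inclusion and non-disjointness reduce in polynomial time to the existential theory.

Take an existential sentence of size $n$. Below, "exponential" means $2^{n^{O(1)}}$. Determinize its automata and translate it as in §3. For a negated atom use non-alignment or $\widehat{T^m\setminus R}$, so that no leaf formula has to be negated.

We get exponentially many systems, each with polynomially many variables and conjuncts. Each basic atom has an automaton of exponential size. By Lemma 7, each leaf formula has a word automaton of exponential size.

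In Lemma 5 the shape terms have depth at most $|V|$, hence exponential size. So there are doubly exponentially many disjuncts (1). Each $B_d$ is a conjunction of exponentially many conditions on exponentially many variables, and its product automaton has doubly exponential size.

A leaf formula of this product is a conjunction of exponentially many word-automaton conditions. Their product decides its satisfiability in doubly exponential time. We therefore obtain an automaton for each $L_d$, and by Lemma 6 the set $L'_d$, in doubly exponential time.

It remains to test $D$ on at most $(N+1)^{|V|}$ choices from the sets $L'_d$. Equality of terms with shared subterms takes polynomial time. This proves the upper bound.

### Lower bound

Alternating exponential space equals 2EXPTIME [12]. So the following problem is 2EXPTIME-hard: given $n$ in unary and an alternating machine $M$ that stays within cells $0,\dots,2^n$, does $M$ accept from the blank tape?

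We may assume that acceptance is witnessed by a finite full binary tree of configurations with accepting leaves. A universal node has its two successors as children. An existential node has two copies of the chosen successor. The state is stored in the scanned cell.

**Columns.** Column $i$ of such a tree is the same tree with new labels. Each node carries the window of cells $i-1,i,i+1$, and each inner node also carries the pair of transitions used there. Call a tree with such labels *locally correct* if:

* the middle cell of each child is the one determined by the parent's window and the corresponding transition;
* wherever the middle cell holds the head, the pair of transitions is legal or, at a leaf, the state is accepting.

Let $E(t,t')$ say that $t$ and $t'$ are locally correct, have the same underlying tree and the same transitions, have consistently overlapping windows, and that the root of $t'$ has a blank middle cell without the head.

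Call $t$ *first* if its root has the initial middle cell and all its left cells are blank without the head. Call it *last* if all its right cells are blank without the head. By induction from the root, a chain of $2^n$ $E$-steps from a first column to a last column spells out an accepting tree. Conversely, every accepting tree gives such a chain.

**Coding.** Let $f_0,f_1$ be binary symbols. Since $K$ is slim, there is a term $b\notin K$, and no term containing $b$ lies in $K$.

Write labels with $m=O(\log|M|)$ bits, and code a column by $m$ terms. The $j$-th term has $f_0$ or $f_1$ at each node, according to bit $j$, and two copies of $b$ below each leaf. Then $E$ is a $K$-aligned relation of arity $2m$. An automaton of polynomial size accepts it by remembering the current labels.

**Doubling.** For $x,y\in T^m$, let $x\cdot y$ be $f_0$ applied componentwise. Put $E_0=E$ and
$$E_{i+1}=\{(x\cdot x',\ y\cdot y'):E_i(x,y)\text{ and }E_i(x',y')\}.$$
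Using superscripts for relational powers, we have for $j\ge1$
$$E_i^{2j}(x,y)\iff\exists z\ E_{i+1}^{\,j}(x\cdot z,\ z\cdot y).$$
Define patterns $x_0=x$, $y_0=y$, $x_{i+1}=x_i\cdot z_i$ and $y_{i+1}=z_i\cdot y_i$. Induction gives
$$E^{2^n}(x,y)\iff\exists z_0\cdots z_{n-1}\ E_n(x_n,y_n).$$
These patterns have size $O(mn)$. The relation $E_n$ is $K$-aligned. It has an automaton of polynomial size, which counts $n$ levels and runs the automaton for $E$ at depth $n$.

Let $R\subseteq E_n$ require in addition that the left argument has a first column at position $1^n$, and that the right argument has a last column at position $22\cdots2$ of length $n$. In $x_n$ and $y_n$ these positions hold $x$ and $y$.

Then $M$ accepts if and only if $R\langle v_1,\dots,v_{2m}\rangle$ meets the set of all instances of $\langle x_n,y_n\rangle$. Both sets are in $\mathcal E_K$. ∎

## 5. Sorts that are not slim: Theorem 1(d)

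We first find arbitrary lists of natural numbers inside $K$.

Take a complete deterministic automaton for $K$ with $n$ states, and a term $t\in K$ with more than $r^{2n}$ nodes on some level. Call a node *big* if its subterm has height at least $n$. Going up $n$ levels gives more than $r^n$ big nodes on one level. So some path contains $n+1$ nodes that each have two or more big children. Two of these nodes, $v$ above $v'$, have the same state.

Choose a big child of $v$ that does not lead to $v'$. By pumping, its subterm contains a subterm $J[e]$, where $J$ is a nontrivial context and $J[e]$ has the same state as $e$. Let $H[\cdot,\cdot]$ be $t|_v$ with holes at $v'$ and at this occurrence of $J[e]$. Encode lists by
$$[\,]=t|_{v'},\qquad [n_0,n_1,\dots]=H\big[\,[n_1,\dots],\ J^{n_0}[e]\,\big].$$
Every encoded list has the state of $t|_v\in K$, so it lies in $K$.

Let $h,g$ be the hole positions of $H$, and $p$ the hole position of $J$. The length of a list is the least $i$ with subterm $t|_{v'}$ at $h^i$. Entry $i$ is the least $j$ with subterm $e$ at $h^igp^j$. Thus corresponding entries of two lists lie along the same path of their convolution. MSO can recognize lists, count entries modulo 3, test entries against constants, and say that corresponding entries differ by a given constant.

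Take a deterministic two-counter machine. Write its configurations as triples of numbers, with initial configuration $(0,0,0)$. Let $R(\ell,\ell')$ say that:

* ℓ and $\ell'$ are lists of triples, and $\ell'$ has one triple more than ℓ;
* each triple of ℓ is the successor of the corresponding triple of $\ell'$;
* the last triple of $\ell'$ is halting.

This relation is regular. It is $K$-aligned because $R\subseteq K^2$.

The pattern $u(x)=H[H[H[x,e],e],e]$ prefixes a list with $(0,0,0)$. So $R(x,u(x))$ holds exactly when $u(x)$ lists a halting computation. Therefore $R\langle y,z\rangle$ meets the set of instances of $\langle x,u(x)\rangle$ if and only if the machine halts. This is undecidable [13]. ∎

## 6. Patterns: Theorem 2

Write ≡ for connectivity in the graph of $\bar u$. Appending the same word to both endpoints preserves edges, and hence preserves ≡.

### Deciding boundedness

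Every edge has the form $\{(z,ws),(z',s)\}$, where $c=bw$ for some occurrences $b$ of $z$ and $c$ of $z'$. Let $W$ be the finite set of vertices $(z,w')$ with $w'$ a prefix of such a $w$. It contains every $(z,\varepsilon)$.

**Claim.** If $(x,pq)\equiv(y,\varepsilon)$, then $(x,p)$ is connected to $W$.

We use induction on the length of a walk from $(x,pq)$ to $(y,\varepsilon)$. Length zero is trivial. Otherwise write the first edge in the form above. If $|s|\ge|q|$, both endpoints end in $q$. Deleting this suffix leaves an edge, and the induction hypothesis applies. If $|s|<|q|$, then $(x,pq)=(z,ws)$ and $p$ is a prefix of $w$, so $(x,p)\in W$. This proves the claim.

Suppose $(x,p')\equiv(y,\varepsilon)$ with $|p'|\ge|W|$. By the claim, two prefixes of $p'$ give connected vertices. So $p'=pqp''$ with
$$(x,p)\equiv(x,pq),\qquad q\ne\varepsilon.\tag{2}$$
Then $(x,pq^mp'')\equiv(y,\varepsilon)$ for all $m$, and $\bar u$ is unbounded.

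Thus $\bar u$ is bounded exactly when a search from the vertices $(y,\varepsilon)$ meets no word of length at least $|W|$. This is decidable. We have also shown that unboundedness implies (2).

### Bounded tuples

For each variable $x$ put
$$P_x=\{p:(x,pq)\equiv(y,\varepsilon)\text{ for some }y\text{ and some }q\ne\varepsilon\}.$$
This set is finite, prefix-closed and computable. Consider the finitely many substitutions γ that replace each $x$ by a term whose positions in $P_x$ carry symbols, and whose other positions $p$ carry fresh variables $x_p$. Every ground substitution is an instance of one of them.

We claim that no variable position in $\gamma\bar u$ is a proper prefix of another, even across components. Suppose $x_p$ occurs at $bp$ and $y_q$ occurs at $cq=bpw$, where $w\ne\varepsilon$ and $b,c$ are occurrences of $x,y$.

* If $q=\varepsilon$, then $(x,pw)\equiv(y,\varepsilon)$, so $p\in P_x$.
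* Otherwise $q=q'i$ and $w=w'i$, with $q'\in P_y$ and $(x,pw')\equiv(y,q')$. Choose $s\ne\varepsilon$ and $z$ with $(y,q's)\equiv(z,\varepsilon)$. Then $(x,pw's)\equiv(z,\varepsilon)$, so again $p\in P_x$.

Both cases contradict the fact that $x_p$ is a variable.

Consequently, at each variable position, each component of $\gamma\bar u$ has a variable, a ground term or nothing. Outside the subtrees at these positions, the convolution is the same for all instances.

Take the union over all assignments of states to these positions that make the automaton for $R$ accept the fixed part. Each assignment imposes a conjunction of regular conditions on the variables. So $\sigma_\gamma=R/\gamma\bar u$ is effectively regular, and
$$R/\bar u=\bigcup_\gamma\sigma_\gamma\,(\gamma x)_{x\in X}.$$
This proves that 1 implies 2 and 3.

### Unbounded tuples

**Disjoint storage positions.** Choose a shortest walk witnessing (2), over all $x,p,q$. Write it as $(x_0,p_0),\dots,(x_\ell,p_\ell)$, with $x_\ell=x_0$ and $p_\ell=p_0q$.

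The vertices $(x_j,p_jq^m)$, for $0\le j<\ell$ and $m\ge0$, are pairwise distinct. For equal $j$ this is clear. A coincidence with $j<j'$ and equal exponents would allow a loop to be cut from the walk. With unequal exponents, the part between $j$ and $j'$, or its reverse, would be a shorter witness of (2).

Let $s$ consist of $M$ letters 1 followed by $M$ letters 2, where $M>|q|+\max_j|p_j|$. No nonempty proper prefix of $s$ is a suffix of $s$. Also, $s$ is not a factor of any $p_jq^m$: its block of 1s would force $q\in1^+$, and then no 2 could follow.

So if $w,w'$ are distinct words of the form $p_jq^m$, then $ws$ is not a prefix of $w's$. Otherwise $s$ would occur inside $w'$ or properly overlap itself. Hence, for each variable $x$, the positions $p_jq^ms$ with $x_j=x$ are pairwise incomparable.

**Codes.** Let $f$ have arity $r$, and abbreviate $f(t,t',a,\dots,a)$ to $f(t,t')$. Use the numerals $\underline0=a$ and $\underline{n+1}=f(\underline n,a)$, and put $\#=f(a,f(a,a))$.

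Fix a deterministic two-counter machine for which halting from a given configuration is undecidable [13]. For $j<\ell$ and a configuration $\kappa=(c,n_1,n_2)$ put
$$\mathrm{code}(j,\kappa)=f\big(f(f(f(\underline j,\underline c),\underline{n_1}),\underline{n_2}),\ \#\big).$$
Every non-constant proper subterm of a code has a numeral as its second argument, and $\#$ is not a numeral. So no code properly contains a code.

**The relation.** Edge $j$ of the walk comes from an occurrence $b_j$ of $x_j$ in some $u_{i_j}$ and an occurrence $c_j$ of $x_{j+1}$ in some $u_{i'_j}$. Put $d_j=b_jp_j=c_jp_{j+1}$.

Let $\bar t\in R$ if, for all $j<\ell$, all words $w$ and all non-halting κ,
$$t_{i_j}|_{d_jw}=\mathrm{code}(j,\kappa)\ \Longrightarrow\ t_{i'_j}|_{d_jw}=\mathrm{code}(j+1\bmod\ell,\ \mathrm{next}(\kappa)).$$
The two subterms lie at the same position of the convolution, and corresponding numerals differ by a bounded amount. So $R$ is MSO-definable, hence regular. When $\bar t=\alpha\bar u$, the two subterms are $(\alpha x_j)|_{p_jw}$ and $(\alpha x_{j+1})|_{p_{j+1}w}$.

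We claim that the machine halts from $\kappa_0$ if and only if some $\alpha\in R/\bar u$ satisfies
$$(\alpha x_0)|_{p_0s}=\mathrm{code}(0,\kappa_0).\tag{3}$$

Let $\kappa_0,\kappa_1,\dots$ be the computation. Given such an α, induction shows that
$$(\alpha x_j)|_{p_jq^ms}=\mathrm{code}(j,\kappa_{m\ell+j})\tag{4}$$
for as long as the computation lasts. Terms are finite, so the machine halts.

Conversely, suppose it halts. Place codes as prescribed by (4), which is possible because the positions are incomparable. Put $f$ at their proper prefixes and $a$ at all other required positions. Any subterm is then $a$, is a subterm of a placed code, or properly contains a placed code. So the placed codes are the only codes that occur. A premise in the definition of $R$ can therefore hold only with $w=q^ms$ and $\kappa=\kappa_{m\ell+j}$. Its conclusion then holds by (4). This proves the claim.

Condition (3) is a regular condition on $t_{i_0}$. Adding it to $R$ shows that statement 3 of the theorem fails.

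Finally, suppose that $R/\bar u=\bigcup_i\sigma_i\bar w_i$ with each $\sigma_i$ regular. Pulled back along $\bar w_i$, condition (3) becomes a finite union of products of regular sets, computable from $\kappa_0$. Intersecting with the $\sigma_i$ and testing emptiness would decide halting. So statement 2 fails too. ∎

## 7. Consequence for narrowing

Burghardt's pruning step discards a goal $v=v'$ when supersets of the value sets of $v$ and $v'$ are disjoint. Its correctness uses nothing else about these supersets. By Theorem 1, they may now be any sets definable in $\mathcal T_K$, for slim $K$.

This gives a strictly stronger test. Let $K$ be the numerals, and consider the goal
$$\langle x,\ x+y\rangle=\langle s(z+w),\ z\rangle.$$
Its value sets are $A=\{\langle m,n\rangle:m\le n\}$ and $B=\{\langle m,n\rangle:m>n\}$. They are disjoint members of $\mathcal E_K$.

However, every finite union of independent sorts that contains $A$ meets $B$. Indeed, one of its members $\sigma u$ contains $\langle n!,2\cdot n!\rangle$ for infinitely many $n$. Both entries and their difference are unbounded, so no variable of $u$ occurs in both entries, and the pairs of numerals in $\sigma u$ form a regular set. For large $n$, the numerals $n!$ and $2\cdot n!$ reach the same state of a deterministic automaton for this set. Hence it contains $\langle2\cdot n!,n!\rangle\in B$.

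Our results concern the sort language and its decision procedures; we give no new method for inferring sorts from function definitions. The dichotomies classify families of relations, so an individual non-aligned relation may still have a decidable theory. The exact complexity of inclusion for $\mathcal E_K$ remains open.
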